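# A GREEDY PROOF OF THE SHARP ASYMPTOTICS OF GAUSSIAN FUNCTIONAL QUANTIZATION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the Luschgy–Pagès theorem on the $L^2$-quantization error of a Gaussian measure with regularly varying eigenvalues. The upper bound comes from showing that a codebook containing the origin is already good if no additional point improves it much. The lower bound is Jensen's inequality.

**1. Introduction.** Quantization, the approximation of a random signal by finitely many representatives, originated in signal transmission. Its history is told in Gray and Neuhoff (1998), and the finite-dimensional theory is developed in Graf and Luschgy (2000). For Gaussian processes, Luschgy and Pagès (2002) determined the order of the error, and Luschgy and Pagès (2004) found its exact equivalent when the eigenvalues vary regularly. The purpose of this paper is to prove the latter theorem by elementary means.

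Let $X$ be a centered Gaussian vector with infinite-dimensional support in a real separable Hilbert space $H$. Write

$$X=\sum_{j\ge1}\lambda_j^{1/2}Z_ju_j,\qquad \tau:=E\|X\|^2=\sum_{j\ge1}\lambda_j,$$

where $\lambda_1\ge\lambda_2\ge\cdots>0$, the $u_j$ are orthonormal and the $Z_j$ are independent standard normal variables. A codebook is a nonempty finite set $\alpha\subset H$. Its distortion and the $n$th quantization error are

$$\Delta(\alpha):=E\min_{a\in\alpha}\|X-a\|^2,\qquad e_n:=\inf_{|\alpha|\le n}\Delta(\alpha)^{1/2}.$$

The difficult part of the theorem is the upper bound for $e_n$ when the index of regular variation is less than $-1$. Luschgy and Pagès (2004) quantize the $Z_j$ in blocks of length $d$. This requires an estimate for $\mathcal N(0,I_d)$ that is sharp for large $d$ and uniform in the size of the codebook. They obtain it by separating three regimes and using Shannon's source coding theorem, Zador's theorem and the behavior of Zador's constant in high dimension. Their lower bound uses the converse coding theorem and Kolmogorov's formula for the $\varepsilon$-entropy. The constructive approach is pursued in Luschgy, Pagès and Wilbertz (2010) and Luschgy and Pagès (2014). Dereich (2003), working with random codebooks, covers more general eigenvalues and all moments.

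The shortest earlier route known to us passes through the one-shot random coding bound of Polyanskiy and Wu (2025, Chapter 25). If the law of $(X,Y)$ has density $L$ with respect to the product of its marginals, this bound gives, for $K>0$,

$$e_n^2\le E\|X-Y\|^2+\tau e^{-(n-1)/K}+E\big[\|X\|^2;\,L(X,Y)>K\big].\tag{1.1}$$

Harbuzova, Ordentlich and Polyanskiy (2026, Proposition 2.1) use that method to obtain finite-dimensional estimates of the same kind as Proposition 2.2 below. To prove (1.1), one draws independent codewords, estimates the conditional probability that they all miss a ball around $X$, changes measure and integrates over the radius.

Our observation is that this analysis can be dropped. It is enough to have $\tau K/n$ as the middle term of (1.1), and that weaker inequality is almost immediate. Starting from $\{0\}$, add points as long as one of them lowers the distortion by more than $\tau/n$. When this stops, test the codebook against the single additional point $Y$. The same density $L$ also gives the lower bound in one line.

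The resulting proof uses no blocks, random codebooks, entropy or finite-dimensional quantization theory. Apart from basic probability, the only result quoted is Karamata's theorem on integrals of regularly varying functions. The proof also shows that greedy quantization sequences attain the sharp constant.

Several ingredients are borrowed. The vector $Y$ is the classical Gaussian reproduction of rate-distortion theory, and the lower bound is a direct version of the dual bound in that theory [see Kolmogorov (1956) and Berger (1971)]. The splitting at $L=K$ and the reserve codeword $0$ are those of (1.1). Enlarging a code until this is no longer possible goes back to Feinstein (1954), and greedy selection is a familiar substitute for random selection in covering problems [Lovász (1975)]. El Nmeir, Luschgy and Pagès (2020) average the gain from one additional point over an auxiliary law to obtain the order of greedy quantization errors in $\mathbb R^d$. Our treatment of scalar product quantizers follows Luschgy and Pagès (2004).

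Section 2 states the results, Section 3 illustrates them and Section 4 contains all the proofs. Logarithms are natural unless a base is shown, $[x]$ is the integer part of $x$, and $E[\xi;B]$ stands for $E(\xi\mathbf 1_B)$.

**2. Statement of results.** For positive sequences we write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\lesssim b_n$ if $\limsup a_n/b_n\le1$. A positive measurable function $\varphi$ is regularly varying with index $\rho$ if $\varphi(tx)/\varphi(x)\to t^\rho$ as $x\to\infty$, for each $t>0$. Put

$$R_m:=\frac12\sum_{j\le m}\log\frac{\lambda_j}{\lambda_m},\qquad D_m:=m\lambda_m+\sum_{j>m}\lambda_j.$$

The theorem also concerns the scalar product quantizer of Luschgy and Pagès, which we recall. Since $R_1=0$ and $R_k\to\infty$, we may define

$$m=m(n):=\max\{k\ge1:R_k\le\log n\}.$$

For $j\le m$, let $n_j:=[z_j]$, where

$$z_j:=n^{1/m}\lambda_j^{1/2}(\lambda_1\cdots\lambda_m)^{-1/(2m)}=(ne^{-R_m})^{1/m}(\lambda_j/\lambda_m)^{1/2}\ge1.\tag{2.1}$$

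Let $\kappa_j:\mathbb R\to\mathbb R$ be an optimal quantizer for $\mathcal N(0,1)$ with $n_j$ values, and set

$$f_n^{(1)}(X):=\sum_{j\le m}\lambda_j^{1/2}\kappa_j(Z_j)u_j.$$

This vector takes at most $z_1\cdots z_m=n$ values. Finally, let $C(1):=\sup_{k\ge1}k^2e_k(\mathcal N(0,1))^2$. We check in Section 4 that this constant is finite.

THEOREM 2.1 [Luschgy and Pagès (2004)]. *Suppose that $\lambda_j\sim\varphi(j)$, where $\varphi:(s,\infty)\to(0,\infty)$ is decreasing and regularly varying with index $-b\le-1$. Put*

$$T(x):=\int_x^\infty\varphi(y)\,dy,\qquad t_n:=\frac{2\log n}{b}.$$

*Then the following hold as $n\to\infty$.*

(a) *Optimal quantization:* $\;e_n^2\sim b\,T(t_n)$.

(b) *Scalar product quantization:* $\;m(n)\sim t_n$ *and*

$$E\|X-f_n^{(1)}(X)\|^2\lesssim\big(1+4C(1)(b-1)\big)T(t_n).$$

REMARK 2.1. This is the full content of Theorems 2.1 and 2.2 of Luschgy and Pagès (2004). Indeed, $T$ is finite because $\tau<\infty$. Karamata's theorem [Bingham, Goldie and Teugels (1987), Propositions 1.5.9b and 1.5.10] states that, whenever $\varphi$ is regularly varying with index $-b\le-1$ and integrable at infinity,

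$$\frac{x\varphi(x)}{T(x)}\to b-1\quad\text{and}\quad T\text{ is regularly varying with index }1-b.\tag{2.2}$$

If $b>1$, set $\psi(x):=1/(x\varphi(x))$. By (2.2), the error estimates become

$$e_n^2\sim\Big(\frac b2\Big)^{b-1}\frac b{b-1}\,\psi(\log n)^{-1},$$

$$E\|X-f_n^{(1)}(X)\|^2\lesssim\Big(\frac b2\Big)^{b-1}\Big(\frac1{b-1}+4C(1)\Big)\psi(\log n)^{-1}.$$

If $b=1$, set $\psi:=1/T$, which is slowly varying. As $e_n^2\le E\|X-f_n^{(1)}(X)\|^2$, we obtain

$$e_n^2\sim E\|X-f_n^{(1)}(X)\|^2\sim\psi(\log n)^{-1}.$$

Part (a) is deduced from two inequalities that hold for arbitrary eigenvalues.

PROPOSITION 2.2. *Let $m,n\ge1$ and $0<\delta\le1$.*

(a) *If $\log n\le R_m$, then $e_n^2\ge D_m$.*

(b) *If $\log n\ge R_m+2\delta m$, then $e_n^2\le D_m+4\tau e^{-\delta^2m/16}$.*

The quantity behind (b) is the gain available from one more point,

$$G(\alpha):=\sup_{y\in H}\big(\Delta(\alpha)-\Delta(\alpha\cup\{y\})\big).$$

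COROLLARY 2.3. *Under the hypothesis of Theorem 2.1, let $a_1=0,a_2,a_3,\ldots$ be points of $H$ such that the codebooks $\alpha_k:=\{a_1,\ldots,a_k\}$ satisfy*

$$\Delta(\alpha_k)-\Delta(\alpha_{k+1})\ge\tfrac12G(\alpha_k),\qquad k\ge1.$$

*Then $\Delta(\alpha_n)\sim e_n^2$.*

Such sequences exist by the definition of $G$. They include every $L^2$-optimal greedy sequence in the sense of Luschgy and Pagès (2015).

**3. Examples.**

3.1. *Powers and logarithms.* Suppose that $\lambda_j\sim cj^{-b}(\log j)^{-a}$. For $b>1$, Theorem 2.1 gives

$$e_n^2\sim c\Big(\frac b2\Big)^{b-1}\frac b{b-1}(\log n)^{1-b}(\log\log n)^{-a}.$$

For $b=1$ and $a>1$, it gives $e_n^2\sim c(a-1)^{-1}(\log\log n)^{1-a}$.

3.2. *Brownian motion.* Proposition 2.2 also provides remainder terms. For Brownian motion in $L^2([0,1])$ we have $\lambda_j=\pi^{-2}(j-\frac12)^{-2}$. Hence $D_m=2/(\pi^2m)+O(m^{-2})$ and, by Stirling's formula, $R_m=m+O(1)$.

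Let $\ell=\log n$ be large. Apply (a) with the least $m$ such that $R_m\ge\ell$. Apply (b) with $\delta=8(\log\ell/\ell)^{1/2}$ and $m=[(1-3\delta)\ell]$, for which $e^{-\delta^2m/16}\le\ell^{-2}$. The outcome is

$$e_n^2=\frac{2}{\pi^2\log n}\bigg(1+O\bigg(\sqrt{\frac{\log\log n}{\log n}}\bigg)\bigg).$$

**4. Proofs of results.** Fix $m$ and put $\theta:=\lambda_m$. For $x\in H$, write $x_j=\langle x,u_j\rangle$ and $x=x'+x''$, where $x'$ is the orthogonal projection onto $H_m:=\operatorname{span}(u_1,\ldots,u_m)$. Let $p$ and $\gamma$ be the Lebesgue densities on $H_m$ of $X'$ and of $\mathcal N(0,\theta I_m)$. Both bounds use the kernel

$$L(x,y):=\frac{\gamma(x'-y')}{p(x')}\exp\Big(\frac{2\langle x'',y''\rangle-\|y''\|^2}{2\theta}\Big).\tag{4.1}$$

Inserting the two densities gives

$$\log L(x,y)=R_m+\frac{q(x)-\|x-y\|^2}{2\theta},\qquad q(x):=\theta\sum_{j\le m}\frac{x_j^2}{\lambda_j}+\|x''\|^2.\tag{4.2}$$

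Note that $Eq(X)=D_m$.

PROOF OF PROPOSITION 2.2(a). For fixed $y$, the two factors of $L(X,y)$ in (4.1) are independent. The first has mean $1$. The second has mean at most $1$, because $\langle X'',y''\rangle$ is centered normal with variance at most $\theta\|y''\|^2$. So if $|\alpha|\le n$, Jensen's inequality and (4.2) yield

$$\exp\Big(R_m+\frac{D_m-\Delta(\alpha)}{2\theta}\Big)\le E\max_{a\in\alpha}L(X,a)\le\sum_{a\in\alpha}EL(X,a)\le n.$$

When $\log n\le R_m$, this forces $\Delta(\alpha)\ge D_m$. $\square$

The upper bound rests on the next lemma.

LEMMA 4.1. *If $\alpha$ is a codebook containing $0$ and $0<\delta\le1$, then*

$$\Delta(\alpha)\le D_m+e^{R_m+\delta m}G(\alpha)+3\tau e^{-\delta^2m/16}.$$

PROOF. Set

$$h(x,y):=\Big(\min_{a\in\alpha}\|x-a\|^2-\|x-y\|^2\Big)_+.$$

Then $h(x,y)\le\|x\|^2$, and $Eh(X,y)=\Delta(\alpha)-\Delta(\alpha\cup\{y\})\le G(\alpha)$ for every fixed $y$.

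Only the law of $X$ matters, so we may assume that $X=Y+W+X''$ with independent terms, where $Y$ and $W$ have the laws $\bigotimes_{j\le m}\mathcal N(0,\lambda_j-\theta)$ and $\mathcal N(0,\theta I_m)$ on $H_m$. Then $E\|X-Y\|^2=D_m$, and therefore

$$\Delta(\alpha)\le D_m+Eh(X,Y).\tag{4.3}$$

Let $K:=e^{R_m+\delta m}$ and $B:=\{L(X,Y)>K\}$. By (4.1), the conditional law of $X$ given $Y=y\in H_m$ has density $L(\cdot,y)$ with respect to the law of $X$. Hence

$$E[h(X,Y);B^c]=\int E\big[h(X,y)L(X,y);\,L(X,y)\le K\big]\,\mathbb P_Y(dy)\le K\,G(\alpha).\tag{4.4}$$

It remains to treat $B$. By (4.2), $\log L(X,Y)=R_m+\frac12(S_1-S_2)$, where $S_1:=\sum_{j\le m}X_j^2/\lambda_j$ and $S_2:=\|W\|^2/\theta$ both have the $\chi^2_m$ law. Since $-u-\log(1-u)\le u^2$ for $|u|\le\frac12$,

$$Ee^{t(S_i-m)}=\Big(\frac{e^{-2t}}{1-2t}\Big)^{m/2}\le e^{2mt^2},\qquad |t|\le\tfrac14.$$

Markov's inequality with $t=\pm\delta/4$ gives

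$$\mathbb P(B)\le\mathbb P(S_1>m+\delta m)+\mathbb P(S_2<m-\delta m)\le2e^{-\delta^2m/8}.$$

As $E\|X\|^4=\tau^2+2\sum_j\lambda_j^2\le3\tau^2$, the Cauchy–Schwarz inequality shows that

$$E[h(X,Y);B]\le E[\|X\|^2;B]\le\sqrt6\,\tau e^{-\delta^2m/16}.$$

Inserting this and (4.4) into (4.3) proves the lemma. $\square$

PROOF OF PROPOSITION 2.2(b). Start from $\alpha=\{0\}$, whose distortion is $\tau$. As long as $G(\alpha)>\tau/n$, add a point that lowers the distortion by more than $\tau/n$. Distortions are nonnegative, so at most $n-1$ points are added. The final codebook satisfies $|\alpha|\le n$ and $G(\alpha)\le\tau/n$. For this codebook, the middle term in Lemma 4.1 is at most $\tau e^{-\delta m}\le\tau e^{-\delta^2m/16}$. $\square$

Regular variation enters only now. By monotonicity, $x_n\sim cy_n\to\infty$ with $c>0$ implies $\varphi(x_n)\sim c^{-b}\varphi(y_n)$ and, in view of (2.2), $T(x_n)\sim c^{1-b}T(y_n)$.

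LEMMA 4.2. *Under the hypothesis of Theorem 2.1, as $m\to\infty$,*

$$\sum_{j>m}\lambda_j\sim T(m),\qquad \frac{m\lambda_m}{T(m)}\to b-1,\qquad D_m\sim b\,T(m),\qquad R_m\sim\frac{bm}2.$$

*Moreover, $e^{-cm}=o(D_m)$ for every $c>0$.*

PROOF. The first three relations follow from (2.2) and $T(m+1)\le\sum_{j>m}\varphi(j)\le T(m)$.

Since $\lambda_j/\lambda_{2j}\to2^b$, the number $A:=\sup_j\log(\lambda_j/\lambda_{2j})$ is finite. Doubling $j$ until it is at least $m$, we get

$$0\le\log(\lambda_j/\lambda_m)\le A\big(1+\log_2(m/j)\big),\qquad j\le m.$$

This justifies dominated convergence in

$$\frac{2R_m}m=\int_0^1\log\frac{\lambda_{\lceil mt\rceil}}{\lambda_m}\,dt\longrightarrow\int_0^1\log(t^{-b})\,dt=b.$$

The case $j=1$ also shows that $D_m\ge\lambda_m$ decays at most polynomially. $\square$

PROOF OF THEOREM 2.1. (a) Fix $0<\varepsilon<1$. For $m=[(1+\varepsilon)t_n]$ we have $R_m\sim(1+\varepsilon)\log n$. Proposition 2.2(a) therefore applies for large $n$, and

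$$e_n^2\ge D_m\sim(1+\varepsilon)^{1-b}\,b\,T(t_n).$$

For $m=[(1-\varepsilon)t_n]$ and $\delta=\varepsilon/4$ we have

$$\frac{R_m+2\delta m}{\log n}\to(1-\varepsilon)(1+\varepsilon/b)<1.$$

Proposition 2.2(b) therefore applies for large $n$, and

$$e_n^2\le D_m+4\tau e^{-\delta^2m/16}\sim(1-\varepsilon)^{1-b}\,b\,T(t_n).$$

Letting $\varepsilon\to0$ proves (a).

(b) We first check that $C(1)<\infty$. Given $k\ge1$, let $l=\lceil k/2\rceil$. For $z\in\mathbb R$, round $\arctan z$ toward $0$ to a multiple of $\pi/(2l)$ and take the tangent. This map has $2l-1\le k$ values. By the mean value theorem, it moves $z$ by at most $\pi(1+z^2)/k$. Thus $C(1)\le\pi^2E(1+Z_1^2)^2=6\pi^2$.

Now let $m=m(n)$. Then $m\to\infty$ and $R_m\le\log n<R_{m+1}$, so Lemma 4.2 gives $m\sim t_n$. By (2.1), $n_j\ge z_j/2\ge\frac12(\lambda_j/\lambda_m)^{1/2}$. Consequently,

$$E\|X-f_n^{(1)}(X)\|^2\le\sum_{j>m}\lambda_j+C(1)\sum_{j\le m}\frac{\lambda_j}{n_j^2}\le\sum_{j>m}\lambda_j+4C(1)m\lambda_m.$$

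By Lemma 4.2, the right side is equivalent to $(1+4C(1)(b-1))T(t_n)$. $\square$

PROOF OF COROLLARY 2.3. The function $h$ in the proof of Lemma 4.1 decreases as the codebook grows, so $G(\alpha_k)$ is nonincreasing. Hence

$$\frac n2\,G(\alpha_n)\le\sum_{k=1}^n\big(\Delta(\alpha_k)-\Delta(\alpha_{k+1})\big)\le\tau.$$

By Lemma 4.1, Proposition 2.2(b) holds with $\Delta(\alpha_n)$ in place of $e_n^2$ and $5$ in place of $4$. The proof of Theorem 2.1(a) then gives $\Delta(\alpha_n)\lesssim b\,T(t_n)\sim e_n^2$, while $\Delta(\alpha_n)\ge e_n^2$ by definition. $\square$

## REFERENCES

BERGER, T. (1971). *Rate Distortion Theory.* Prentice-Hall, Englewood Cliffs, NJ.

BINGHAM, N. H., GOLDIE, C. M. and TEUGELS, J. L. (1987). *Regular Variation.* Cambridge Univ. Press.

DEREICH, S. (2003). High resolution coding of stochastic processes and small ball probabilities. Ph.D. dissertation, Technische Universität Berlin.

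EL NMEIR, R., LUSCHGY, H. and PAGÈS, G. (2020). New approach to greedy vector quantization. arXiv:2003.14145.

FEINSTEIN, A. (1954). A new basic theorem of information theory. *IRE Trans. Inform. Theory* **4** 2–22.

GRAF, S. and LUSCHGY, H. (2000). *Foundations of Quantization for Probability Distributions. Lecture Notes in Math.* **1730**. Springer, Berlin.

GRAY, R. M. and NEUHOFF, D. L. (1998). Quantization. *IEEE Trans. Inform. Theory* **44** 2325–2383.

HARBUZOVA, A., ORDENTLICH, O. and POLYANSKIY, Y. (2026). Price of metric universality in vector quantization is at most 0.11 bit. arXiv:2602.05790.

KOLMOGOROV, A. N. (1956). On the Shannon theory of information transmission in the case of continuous signals. *IRE Trans. Inform. Theory* **2** 102–108.

LOVÁSZ, L. (1975). On the ratio of optimal integral and fractional covers. *Discrete Math.* **13** 383–390.

LUSCHGY, H. and PAGÈS, G. (2002). Functional quantization of Gaussian processes. *J. Funct. Anal.* **196** 486–531.

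LUSCHGY, H. and PAGÈS, G. (2004). Sharp asymptotics of the functional quantization problem for Gaussian processes. *Ann. Probab.* **32** 1574–1599.

LUSCHGY, H. and PAGÈS, G. (2014). Constructive quadratic functional quantization and critical dimension. *Electron. J. Probab.* **19**, no. 50.

LUSCHGY, H. and PAGÈS, G. (2015). Greedy vector quantization. *J. Approx. Theory* **198** 111–131.

LUSCHGY, H., PAGÈS, G. and WILBERTZ, B. (2010). Asymptotically optimal quantization schemes for Gaussian processes on Hilbert spaces. *ESAIM Probab. Stat.* **14** 93–116.

POLYANSKIY, Y. and WU, Y. (2025). *Information Theory: From Coding to Learning.* Cambridge Univ. Press.
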